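\documentclass[12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[left=1in,right=1in,top=1.1in,bottom=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\be}{\mathbf E}
\newcommand{\bp}{\mathbf P}
\newcommand{\ca}{\mathcal A}
\newcommand{\cd}{\mathcal D}
\newcommand{\ce}{\mathcal E}
\newcommand{\cf}{\mathcal F}
\newcommand{\cx}{\mathcal X}
\newcommand{\sob}{\mathrm H^1}
\newcommand{\dw}{\dot W}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\jp}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
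\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of quenched asymptotics]
{A short proof of the quenched asymptotics for a 1-d heat equation with rough spatial noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short and self-contained proof of the theorem of Chakraborty, Chen, Gao and Tindel on the almost sure growth of the one-dimensional parabolic Anderson model with a time-independent fractional noise of index $H<\frac12$. We pass from the principal eigenvalue of $\frac12\Delta+\dw$ to the solution by differentiating two integrals in time. The eigenvalue itself is handled by one application of Borell's inequality and one of Slepian's.
\end{abstract}

\maketitle

{
\hypersetup{linkcolor=black}
\tableofcontents
}

\section{Introduction}

A heat flow in a random potential grows at a rate set by the most favorable region within its reach. The standard setting for this phenomenon is the parabolic Anderson model
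\begin{equation}\label{eq:she}
\frac{\partial u_t(x)}{\partial t}=\frac12\Delta u_t(x)+u_t(x)\,\dw(x),\qquad u_0\equiv1,
\end{equation}
where $\dw$ is a stationary random field. One expects $\frac1t\log u_t(x)$ to be close to the principal eigenvalue of $\frac12\Delta+\dw$ in a box of size $t$. The monograph \cite{Ko} surveys the subject.

For a smooth Gaussian potential, $\log u_t(x)$ is of order $t\sqrt{\log t}$; see \cite{CM,GKM}. Chen \cite{Ch} found the exact growth for several Gaussian potentials which are only distributions, including white noise on $\R$ and fractional noise with $H>\frac12$. Chakraborty, Chen, Gao and Tindel \cite{CCGT} then reached the rough case, that of a centered Gaussian noise on $\R$ with covariance
\begin{equation}\label{eq:cov}
\be\big[\dw(\phi)\dw(\psi)\big]=c_H\int_\R\cf\phi(\xi)\,\overline{\cf\psi(\xi)}\,|\xi|^{1-2H}d\xi,
\qquad 0<H<\tfrac12,
\end{equation}
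where $c_H>0$. Later work has dealt with white noise in higher dimensions \cite{KPZ,HsL}, with mollified white noise \cite{GL}, and with spatial averages for white noise on $\R$ \cite{KKY}. For the noise \eqref{eq:cov}, the only proof we know is the original one.

Our purpose is to give a much shorter proof. Throughout the note $x\in\R$, the noise is given by \eqref{eq:cov}, and
\begin{equation}\label{eq:const}
L(t)=(\log t)^{\frac1{1+H}},\qquad \ka=(2c_H\ce)^{\frac1{1+H}},\qquad
\ce=\sup_g\int_\R|\cf(g^2)(\xi)|^2|\xi|^{1-2H}d\xi .
\end{equation}
The supremum runs over Schwartz functions with $\|g\|_2^2+\frac12\|g'\|_2^2=1$. In order to rely on no result of \cite{CCGT}, we begin by constructing the solution (see Proposition~\ref{prop:sol} for the precise statement).

\begin{theorem}\label{thm:sol}
Almost surely, \eqref{eq:she} has a unique mild solution among the functions which are $C^1$ in space and have, together with their derivative, stretched exponential growth. This solution is strictly positive.
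\end{theorem}

Remark~\ref{rem:same} checks that this is the solution studied in \cite{CCGT}. Next comes the spectral result, which is \cite[Theorem 1.2]{CCGT}.

\begin{theorem}\label{thm:eig}
Let $\la_{\dw}(Q_t)$ be the principal Dirichlet eigenvalue of $\frac12\Delta+\dw$ on $Q_t=(-t,t)$, defined in \eqref{eq:la}. Then $\la_{\dw}(Q_t)/L(t)\to\ka$ almost surely as $t\to\infty$.
\end{theorem}

The main result is \cite[Theorem 1.4]{CCGT}. Our proof gives uniformity in $x$ at no extra cost.

\begin{theorem}\label{thm:main}
Let $u$ be the solution of \eqref{eq:she}. Almost surely, for all $x\in\R$,
\[
\lim_{t\to\infty}\frac{\log u_t(x)}{t(\log t)^{\frac1{1+H}}}=(2c_H\ce)^{\frac1{1+H}} .
\]
Moreover, $\sup_{|x|\le t}\big|\frac{\log u_t(x)}{tL(t)}-\ka\big|\to0$ almost surely.
\end{theorem}

Dividing the two limits gives $\log u_t(x)\sim t\la_{\dw}(Q_t)$, which is \cite[Theorem 1.3]{CCGT}. The proofs rest on three observations.

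\smallskip\noindent\emph{(i)}
After one integration by parts, only the continuous primitive $W$ of the noise appears. Equation \eqref{eq:she} is then solved by a Neumann series in a space of $C^1$ functions, and the solution depends continuously on $W$. So the Feynman--Kac formula is needed only for smooth potentials. We use no Besov spaces, and we never construct $\int_0^t\dw(B_s)ds$ or estimate its exponential moments.

\smallskip\noindent\emph{(ii)}
The same integration by parts bounds $\dw(g^2)$ by $2\sup|W|\,\|g\|_2\|g'\|_2$, which replaces the entropy estimates in the upper bound for the eigenvalue. In the lower bound roughness helps. For $H<\frac12$, disjoint bumps are negatively correlated, so no decorrelation estimate is required.

\smallskip\noindent\emph{(iii)}
The two halves of Theorem~\ref{thm:main} come from the time derivatives of
\[
\int_\R e^{-2(1+bt)|x|}u_t(x)^2dx\qquad\text{and}\qquad\int_\R g(x)^2\log u_t(x)\,dx .
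\]
These two computations take the place of killed semigroups, their spectral representation, the decomposition over exit times, and the stability of eigenvalues under mollification.

\smallskip
The individual devices have a history. From \cite{Ch,CCGT} we keep the general plan, the use of Gaussian concentration on a Sobolev ellipsoid, the translated test functions, and the reverse H\"older inequality involving $-\dw$. Defining the quadratic form by integration by parts is due to Fukushima and Nakao \cite{FN}. The partition of unity in Section~\ref{sec:eig} is the IMS formula \cite{Si}, used for this model in \cite{GK}. Time-dependent weights in the fixed point argument are taken from \cite{HaL}. The first integral in (iii) is a variant of Davies' method \cite{Da}, and the second goes back to Nash \cite{Na}. Our contribution is to combine them into a short argument. The outside results we use are Kolmogorov's continuity criterion and the two inequalities in Lemma~\ref{lem:gauss}.

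\medskip\noindent\textbf{Notations.}
We set $\jp x=1+|x|$ and $\cf f(\xi)=\int e^{-i\xi x}f(x)dx$. The heat kernel is $p_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$, and $p_tf=p_t*f$. We write $\cd(D)$ for the smooth functions with compact support in $D$, $\sob$ for the Sobolev space of real $g$ with $g,g'\in L^2(\R)$, and $\sob_c$ for its compactly supported elements. Functions in $\sob_0(D)$ are extended by zero. We fix a probability density $l\in\cd((-1,1))$ and put $l_\ep=\ep^{-1}l(\cdot/\ep)$ for $0<\ep\le1$. The symbols $\bp,\be$ refer to the noise, and $\E_x$ to a Brownian motion $B$ started at $x$. Constants $C$ may change from line to line and, in pathwise estimates, may depend on the realization of the noise.

\section{Preliminaries}

We collect here the facts about the noise and about Gaussian processes that will be needed.

\subsection{Description of the noise}
Let $W(x)=\dw(\mathbf 1_{[0,x]})$ for $x\ge0$ and $W(x)=-\dw(\mathbf 1_{[x,0]})$ for $x<0$. By \eqref{eq:cov} and scaling, $\be|W(x)-W(y)|^2=b_H|x-y|^{2H}$ for some $b_H>0$. Thus $W$ is a multiple of a two-sided fractional Brownian motion. We take it continuous and work with the version
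\begin{equation}\label{eq:ibp}
\dw(\phi)=-\int_\R W(x)\phi'(x)\,dx,\qquad\phi\in\sob_c .
\end{equation}
Since $|\xi|^{1-2H}\le1+\xi^2$, formula \eqref{eq:cov} holds on $\sob_c$ by density. The law of $\dw$ is invariant under translations and under a change of sign.

\begin{lemma}\label{lem:neg}
If $\phi,\psi\in\cd(\R)$ are nonnegative and have disjoint supports, then $\be[\dw(\phi)\dw(\psi)]\le0$.
\end{lemma}

\begin{proof}
By \eqref{eq:ibp} and $\int\phi'=\int\psi'=0$, followed by two integrations by parts, the covariance is
\[
-\frac{b_H}2\iint\phi'(x)\psi'(y)|x-y|^{2H}dxdy
=b_HH(2H-1)\iint\phi(x)\psi(y)|x-y|^{2H-2}dxdy\le0.\qedhere
\]
\end{proof}

We set $W^\ep=W*l_\ep$, and we measure the regularity of a function $w$ by
\[
[w]_{\al,\eta}=\sup_{x\in\R,\,z\ne0}\frac{|w(x+z)-w(x)|}{\jp x^\eta\,|z|^\al e^{|z|}} .
\]

\begin{lemma}\label{lem:holder}
Let $0<\al<H$. Almost surely, for every $\eta\in(0,1)$ we have $[W]_{\al,\eta}<\infty$ and $\lim_{\ep\to0}[W^\ep-W]_{\al,\eta}=0$.
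\end{lemma}

\begin{proof}
By monotonicity we may fix $\eta$. For $j\in\Z$, let $K_j$ be the $\al$-H\"older constant of $W$ on $[j-1,j+2]$. The $K_j$ have the same law, with all moments finite by Kolmogorov's criterion \cite[Theorem I.2.1]{RY}. Hence $\be\sum_jK_j^{2/\eta}\jp j^{-2}<\infty$, and $K_j\le C\jp j^\eta$ almost surely. This controls the increments with $|z|\le1$. A longer increment is a sum of at most $\jp z$ short ones, each bounded by $C\jp x^\eta\jp z^\eta$. So $[W]_{\al,\eta}<\infty$.

Now use this with an exponent $\beta\in(\al,H)$. For $|y|\le\ep$, pairing the four terms below in two different ways gives
\[
|W(x+z-y)-W(x-y)-W(x+z)+W(x)|\le C\jp x^\eta e^{|z|}\min(|z|,\ep)^\beta .
\]
Averaging against $l_\ep(y)dy$ yields $[W^\ep-W]_{\al,\eta}\le C\ep^{\beta-\al}$.
\end{proof}

\subsection{Gaussian inequalities}
The following two results are \cite[Theorems 2.1.1 and 2.2.1]{AT}.

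\begin{lemma}\label{lem:gauss}
Let $(X_i)$ be a countable centered Gaussian family.
\begin{itemize}
\item[(i)] \textnormal{(Borell--TIS)} If the family is almost surely bounded and $\be X_i^2\le s^2$ for all $i$, then $\bp(\sup_iX_i>\be\sup_iX_i+r)\le e^{-r^2/2s^2}$ for $r>0$.
\item[(ii)] \textnormal{(Slepian, compared with independent variables)} If the family is finite and $\be X_iX_j\le0$ for $i\ne j$, then $\bp(\max_iX_i\le r)\le\prod_i\bp(X_i\le r)$ for $r\in\R$.
\end{itemize}
\end{lemma}

\section{Pathwise solution}

For $f\in C^1$ and a continuous $w$, the product $f\dot w$ is the distribution $(fw)'-f'w$. Accordingly,
\begin{equation}\label{eq:prod}
p_\tau(f\dot w)(x)=-\int_\R\partial_y\big[p_\tau(x-y)f(y)\big]\,w(y)\,dy .
\end{equation}
This expression does not change when a constant is added to $w$.

\begin{definition}\label{def:sol}
For $T>0$ and $\ga\in(0,1)$, let $\cx_{T,\ga}$ be the Banach space of functions $f$ such that $f$ and $f'=\partial_xf$ are continuous on $[0,T]\times\R$ and
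\[
\|f\|=\sup_{s\le T,\,x\in\R}\frac{|f_s(x)|+|f_s'(x)|}{\omega_s(x)}<\infty,
\qquad\omega_s(x)=e^{Ms+(1+s)\jp x^\ga}.
\]
All values of $M>0$ give equivalent norms. We call $u\in\cx_{T,\ga}$ a mild solution driven by $w$ if
\[
u=1+\Gamma_wu,\qquad\text{where}\quad(\Gamma_wf)_t=\int_0^tp_\tau(f_{t-\tau}\dot w)\,d\tau .
\]
\end{definition}

\begin{proposition}\label{prop:sol}
Almost surely, the following holds for all $\theta\in\R$, $T>0$ and $\ga\in(0,1)$. The space $\cx_{T,\ga}$ contains exactly one mild solution $u^{(\theta)}$ driven by $\theta W$, and exactly one driven by $\theta W^\ep$. The latter converges to $u^{(\theta)}$ in $\cx_{T,\ga}$ as $\ep\to0$.
\end{proposition}

\begin{proof}
Take $\al=H/2$ and $\eta=\al\ga/4$, and write $[w]=[w]_{\al,\eta}$. Let $k\in\{0,1\}$ and $s=t-\tau$. Differentiate \eqref{eq:prod} $k$ times in $x$, then subtract the constant $w(x)$ from $w$. This gives
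\[
|\partial_x^kp_\tau(f_s\dot w)(x)|\le\int_\R\big(|p_\tau^{(k)}|+|p_\tau^{(k+1)}|\big)(z)\,\big(|f_s|+|f_s'|\big)(x+z)\,|w(x+z)-w(x)|\,dz .
\]
We have $\omega_s(x+z)\le\omega_s(x)e^{(1+T)|z|}$. By scaling, $\int|p_\tau^{(m)}(z)||z|^\al e^{(2+T)|z|}dz\le C_T\tau^{\al/2-1}$ for $m\le2$ and $\tau\le T$. Therefore
\[
|\partial_x^kp_\tau(f_s\dot w)(x)|\le C_T[w]\,\|f\|\,\tau^{\al/2-1}\jp x^\eta\omega_s(x)
\le C_T[w]\,\|f\|\,\tau^{\al/4-1}e^{-M\tau}\omega_t(x),
\]
where the last step uses $(\tau\jp x^\ga)^{\al/4}\le e^{\tau\jp x^\ga}$. Integrating in $\tau$, we see that $\Gamma_w$ maps $\cx_{T,\ga}$ to itself (continuity follows by dominated convergence), with operator norm at most $C[w]M^{-\al/4}$. Here $C$ does not depend on $M$ or $w$.

So if $[w]<\infty$, we can choose $M$ with $\|\Gamma_w\|\le\frac12$, and $(I-\Gamma_w)^{-1}1$ is the unique solution. Since $\Gamma_w$ is linear in $w$, Lemma~\ref{lem:holder} shows that $\Gamma_{\theta W^\ep}\to\Gamma_{\theta W}$ in operator norm. Hence the solutions converge.
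\end{proof}

The spaces increase with $\ga$, so by uniqueness the solutions for different $T$ and $\ga$ agree. The solution of \eqref{eq:she} is $u=u^{(1)}$.

\begin{remark}\label{rem:same}
In \cite{CCGT} the same mild equation is solved uniquely in $L^q$-based Besov spaces of regularity less than $1$, with weights $\exp(-(\la+\si t)(1+x^2)^{\delta/2})$. Taking $\ga<\delta$, we see that the weighted $L^q$ norms of $u_t$ and $u_t'$ are bounded on $[0,T]$ for every $q$. These dominate the Besov norms in question. The product $u_s\dw$ of \cite{CCGT} agrees with ours, since both are the limit of $u_s\dw^\ep$. Thus $u$ is the solution to which the theorems of \cite{CCGT} refer.
\end{remark}

\section{Feynman--Kac representation}

The mollified noise $\dw^\ep=(W^\ep)'$ is smooth. For fixed $\ep$, each of its derivatives (including $\dw^\ep$ itself) is $O(\jp x^\eta)$ for every $\eta\in(0,1)$, by Lemma~\ref{lem:holder}. So the classical theory applies. We recall the argument.

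\begin{lemma}\label{lem:fk}
The mild solution driven by $\theta W^\ep$ is
\[
v^{(\theta)}_t(x)=\E_x\big[e^{\theta V_t}\big],\qquad V_t=\int_0^t\dw^\ep(B_s)\,ds .
\]
The function $v=v^{(1)}$ is a positive classical solution of $\partial_tv=\frac12v''+\dw^\ep v$. The functions $v,v',v''$ and $\partial_tv$ are $O(e^{\jp x^{1/2}})$ on bounded time intervals.
\end{lemma}

\begin{proof}
Write $B_s=x+(B_s-B_0)$ and differentiate under the expectation. Since $\sup_{s\le T}|B_s-B_0|$ has all exponential moments, the spatial derivatives of $v^{(\theta)}$ of every order $k\ge0$ are continuous and $O(e^{C\jp x^\eta})$ on $[0,T]\times\R$, for every $\eta\in(0,1)$. In particular $v^{(\theta)}\in\cx_{T,\ga}$. The identity $e^{\theta V_t}=1+\int_0^t\theta\dw^\ep(B_\tau)e^{\theta(V_t-V_\tau)}d\tau$ and the Markov property give the mild equation. Its time derivative is the classical equation.
\end{proof}

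The representation is used only through the next two inequalities, which turn integral bounds into pointwise ones.

\begin{proposition}\label{prop:cs}
Almost surely $u>0$, and for all $s\ge0$, $\tau>0$ and $x\in\R$,
\begin{align}
u_{s+\tau}(x)^2&\le u^{(2)}_\tau(x)\;p_\tau(u_s^2)(x),\label{eq:cs-up}\\
\big(p_\tau(\sqrt{u_s})(x)\big)^2&\le u^{(-1)}_\tau(x)\;u_{s+\tau}(x).\label{eq:cs-low}
\end{align}
\end{proposition}

\begin{proof}
By the Markov property, $v_{s+\tau}(x)=\E_x[e^{V_\tau}v_s(B_\tau)]$. Apply the Cauchy--Schwarz inequality to this formula and to
\[
p_\tau(\sqrt{v_s})(x)=\E_x\Big[e^{-V_\tau/2}\big(e^{V_\tau}v_s(B_\tau)\big)^{1/2}\Big].
\]
We get \eqref{eq:cs-up} and \eqref{eq:cs-low} for the mollified solutions. Proposition~\ref{prop:sol} and dominated convergence allow us to let $\ep\to0$. Finally $u\ge0$ as a limit of positive functions, and \eqref{eq:cs-low} with $s=0$ shows that $u$ does not vanish.
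\end{proof}

The proof of Theorem~\ref{thm:sol} is now complete.

\section{Principal eigenvalues}\label{sec:eig}

For $g\in\sob_c$ and a bounded open interval $D$, set
\begin{equation}\label{eq:la}
\ca(g)=\dw(g^2)-\tfrac12\|g'\|_2^2,\qquad
\la_{\dw}(D)=\sup\big\{\ca(g):\ g\in\sob_0(D),\ \|g\|_2=1\big\}.
\end{equation}
By \eqref{eq:ibp}, $g\mapsto\dw(g^2)$ is continuous on $\sob_0(D)$ for each realization. So the suprema in this section may be restricted to smooth functions, or to a countable dense set.

\subsection{Basic results}
For $g\in\sob$ and $\la>0$, let
\[
N_\la(g)=\la\|g\|_2^2+\tfrac12\|g'\|_2^2,\qquad
\si^2(g)=\int_\R|\cf(g^2)(\xi)|^2|\xi|^{1-2H}d\xi .
\]
For $g\in\sob_c$, the variance of $\dw(g^2)$ is $c_H\si^2(g)$, and
\begin{equation}\label{eq:equiv}
\ca(g)>\la\|g\|_2^2\quad\Longleftrightarrow\quad\dw(g^2)>N_\la(g).
\end{equation}
Since $\sob$ is a Banach algebra and $|\xi|^{1-2H}\le1+\xi^2$, the functional $\si^2$ is continuous on $\sob$ and bounded on bounded sets. Hence $0<\ce<\infty$, and the supremum in \eqref{eq:const} is the same over $\cd(\R)$ or over $\sob$. For $g_\la(x)=\la^{-1/4}g(\sqrt\la\,x)$, a change of variables gives
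\begin{equation}\label{eq:scal}
N_\la(g_\la)=N_1(g),\qquad\si^2(g_\la)=\la^{-(1+H)}\si^2(g).
\end{equation}

\subsection{Upper bound}
We bound the form $\ca$ on the whole line at once, by a potential which grows slowly with $|x|$.

\begin{proposition}\label{prop:eig-up}
Almost surely, for every $a>\ka$ there is $C>0$ such that
\[
\ca(g)\le\int_\R\Big(aL(t)+C+\frac at|x|\Big)g(x)^2dx\qquad\text{for all }t\ge1,\ g\in\sob_c .
\]
\end{proposition}

\begin{proof}
By monotonicity we may fix $a$. For $j\in\Z$ let $\la_j=\la_{\dw}((j-1,j+1))$. These variables have the same law.

\smallskip\noindent\emph{Step 1: One interval.}
Let $K=\sup_{|x|\le1}|W(x)|$, which is integrable. For $g\in\sob_0(Q_1)$, \eqref{eq:ibp} gives
\[
|\dw(g^2)|\le2K\|g\|_2\|g'\|_2\le K\sqrt{2/\la}\;N_\la(g).
\]
Thus $S_\la=\sup\{\dw(g^2):g\in\sob_0(Q_1),\,N_\la(g)=1\}$ is finite, and $\be S_\la\le c\la^{-1/2}$ with $c=\sqrt2\,\be K$. By \eqref{eq:scal}, each variable in this supremum has variance at most $c_H\ce\la^{-(1+H)}=\frac12(\ka/\la)^{1+H}$. For $\la>c^2$, relation \eqref{eq:equiv} and Lemma~\ref{lem:gauss}(i) now yield
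\[
\bp(\la_0>\la)\le\bp(S_\la>1)\le\exp\Big(-(1-c\la^{-1/2})^2(\la/\ka)^{1+H}\Big).
\]

\smallskip\noindent\emph{Step 2: All intervals.}
Step 1 shows that every $\la_j$ is almost surely finite, and that $\bp(\la_j>aL(|j|))\le|j|^{-(a/\ka)^{1+H}+o(1)}$. This is summable, so almost surely $\la_j\le aL(|j|)$ for large $|j|$. For $r\ge t\ge1$ we have $L(r)\le L(t)+L(r/t)\le L(t)+r/t$, and for $1\le r\le t$ we have $L(r)\le L(t)$. Hence, almost surely,
\begin{equation}\label{eq:laj}
\la_j\le aL(t)+C+a|j|/t\qquad\text{for all }j\in\Z,\ t\ge1 .
\end{equation}

\smallskip\noindent\emph{Step 3: Patching.}
Let $\chi_j(x)=\cos(\frac\pi2(x-j))\mathbf 1_{\{|x-j|<1\}}$. Then $\sum_j\chi_j^2=1$ and $\sum_j(\chi_j')^2=\pi^2/4$ almost everywhere, so that $\sum_j((\chi_jg)')^2=(g')^2+\frac{\pi^2}4g^2$. Since $\chi_jg\in\sob_0((j-1,j+1))$, we obtain
\[
\ca(g)=\sum_j\ca(\chi_jg)+\frac{\pi^2}8\|g\|_2^2\le\int_\R\Big(\sum_j\la_j\chi_j^2+\frac{\pi^2}8\Big)g^2dx .
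\]
Insert \eqref{eq:laj}, and note that $|j|\le|x|+1$ on the support of $\chi_j$.
\end{proof}

\subsection{Lower bound}

\begin{proposition}\label{prop:eig-low}
Almost surely, for every $a\in(0,\ka)$ and all large $t$, there is $g\in\cd(Q_t)$ with
\[
\|g\|_2=1,\qquad g^2\le t,\qquad\ca(g)\ge aL(t).
\]
\end{proposition}

\begin{proof}
Again we may fix $a$. Since $a^{1+H}<2c_H\ce$, there is $f\in\cd(\R)$ with $N_1(f)=1$ and
\[
\nu:=\frac{a^{1+H}}{2c_H\si^2(f)}<1 .
\]
Let $n$ be a large integer and $\la=aL(n)$, so that $f_\la$ is supported in $Q_{1/2}$. Consider the variables $X_j=\dw(f_\la^2(\cdot-j))$ for $0\le j\le n-2$. By \eqref{eq:scal} they have variance $1/(2\nu\log n)$, whence $\bp(X_j>1)=n^{-\nu+o(1)}$. By Lemma~\ref{lem:neg} their covariances are nonpositive. So Lemma~\ref{lem:gauss}(ii) gives
\[
\bp\Big(\max_jX_j\le1\Big)\le\big(1-n^{-\nu+o(1)}\big)^{n-1}\le\exp\big(-n^{1-\nu+o(1)}\big).
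\]
This is summable. Almost surely, for all large $n$, there is therefore an index $j$ with $X_j>1=N_\la(f_\la)$.

Take $n=\lceil t\rceil$ and $g=f_\la(\cdot-j)/\|f_\la\|_2$. Then $g\in\cd(Q_t)$, and $\ca(g)>\la\ge aL(t)$ by \eqref{eq:equiv}. Also $g^2\le\sqrt\la\,\|f\|_\infty^2/\|f\|_2^2\le t$ for large $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eig}]
Proposition~\ref{prop:eig-up} gives $\la_{\dw}(Q_t)\le aL(t)+C+a$ for each $a>\ka$. Proposition~\ref{prop:eig-low} gives $\la_{\dw}(Q_t)\ge aL(t)$ for each $a<\ka$ and large $t$.
\end{proof}

\section{Lyapounov exponent}

We now transfer the bounds on $\ca$ to the solution and prove Theorem~\ref{thm:main}.

\subsection{Preliminary results}
The two lemmas below are deterministic: they hold for any path $W$ with the properties in Lemma~\ref{lem:holder}. We prove them for the smooth solution $v$ of Lemma~\ref{lem:fk} and let $\ep\to0$. The quadratic form attached to $v$ is
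\begin{equation}\label{eq:aep}
\ca^\ep(g)=\int_\R\dw^\ep g^2\,dx-\tfrac12\|g'\|_2^2=\int_\R l_\ep(y)\,\ca\big(g(\cdot+y)\big)\,dy,\qquad g\in\sob_c .
\end{equation}
Since $W^\ep\to W$ locally uniformly, $\ca^\ep(g)\to\ca(g)$.

\begin{lemma}\label{lem:energy}
Let $A,b\ge0$ be such that $\ca(g)\le\int(A+b|x|)g^2dx$ for all $g\in\sob_c$. Then for all $s\ge0$,
\[
\int_\R e^{-2(1+bs)|x|}u_s(x)^2dx\le\exp\big(2As+(1+bs)^2s\big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:aep} we have $\ca^\ep(g)\le\int(A+b\ep+b|x|)g^2dx$ on $\sob_c$. By truncation, this extends to functions such that $g$ and $g'$ decay exponentially. Set $\psi_r(x)=(1+br)|x|$ and $g_r=e^{-\psi_r}v_r$. The growth bounds of Lemma~\ref{lem:fk} show that $g_r$ is such a function, and they justify the computations below. An integration by parts gives
\[
\int e^{-2\psi_r}v_rv_r''\,dx=-\int(g_r'-\psi_r'g_r)(g_r'+\psi_r'g_r)\,dx=-\|g_r'\|_2^2+(1+br)^2\|g_r\|_2^2 .
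\]
Consequently, for $r\le s$,
\[
\frac{d}{dr}\|g_r\|_2^2=2\ca^\ep(g_r)-2b\int|x|g_r^2\,dx+(1+br)^2\|g_r\|_2^2
\le\big(2A+2b\ep+(1+bs)^2\big)\|g_r\|_2^2 .
\]
Since $\|g_0\|_2=1$, the claim follows from Gronwall's lemma, and then Fatou's lemma as $\ep\to0$.
\end{proof}

\begin{lemma}\label{lem:log}
If $g\in\cd(\R)$ and $\|g\|_2=1$, then $\int_\R g^2\sqrt{u_s}\,dx\ge e^{s\ca(g)/2}$ for all $s\ge0$.
\end{lemma}

\begin{proof}
Integrating by parts and completing the square, we find
\[
\frac d{ds}\int g^2\log v_s\,dx=\int g^2\Big(\frac{v_s''}{2v_s}+\dw^\ep\Big)dx
=\ca^\ep(g)+\frac12\int\Big(g'-g\frac{v_s'}{v_s}\Big)^2dx\ge\ca^\ep(g).
\]
As $v_0=1$, this gives $\int g^2\log v_s\,dx\ge s\ca^\ep(g)$. By Jensen's inequality, $\int g^2\sqrt{v_s}\,dx\ge e^{s\ca^\ep(g)/2}$. Now let $\ep\to0$.
\end{proof}

\subsection{Upper bound}

\begin{proposition}\label{prop:up}
Almost surely, for every $a>\ka$ there is $C>0$ such that
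\[
\log u_t(x)\le a\,tL(t)+C(t+|x|)\qquad\text{for all }t\ge1,\ x\in\R .
\]
The same statement holds for $u^{(-1)}$.
\end{proposition}

\begin{proof}
Put $m=1+a$. By Proposition~\ref{prop:eig-up}, we can apply Lemma~\ref{lem:energy} with $A=aL(t)+C$, $b=a/t$ and $s=t-1$. Since $1+bs\le m$, we get
\[
\int_\R e^{-2m|y|}u_{t-1}(y)^2dy\le e^{2atL(t)+Ct}.
\]
Next, $p_1(x-y)\le e^{2m^2-2m|x-y|}\le e^{2m^2+2m|x|}e^{-2m|y|}$. Also $u^{(2)}_1(x)\le Ce^{2|x|}$, because $u^{(2)}\in\cx_{1,\ga}$. Inequality \eqref{eq:cs-up} with $s=t-1$ and $\tau=1$ then gives $u_t(x)^2\le e^{2atL(t)+C(t+|x|)}$. The last assertion holds because $-W$ and $W$ have the same law.
\end{proof}

\subsection{Lower bound}

\begin{proposition}\label{prop:low}
Almost surely,
\[
\liminf_{t\to\infty}\ \inf_{|x|\le t}\frac{\log u_t(x)}{tL(t)}\ge\ka .
\]
\end{proposition}

\begin{proof}
Fix $a\in(0,\ka)$ and $\rho\in(0,1)$. Let $t$ be large, let $g$ be given by Proposition~\ref{prop:eig-low}, and split $t=s+\tau$ with $\tau=\rho t$. For $|x|\le t$ and $y\in Q_t$,
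\[
p_\tau(x-y)\ge(2\pi\rho t)^{-1/2}e^{-2t/\rho}\ge te^{-3t/\rho}\ge e^{-3t/\rho}g(y)^2 .
\]
Lemma~\ref{lem:log} thus yields $p_\tau(\sqrt{u_s})(x)\ge e^{-3t/\rho}e^{asL(t)/2}$. Inserting this in \eqref{eq:cs-low}, we obtain
\[
\log u_t(x)\ge(1-\rho)\,a\,tL(t)-\frac{6t}\rho-\log u^{(-1)}_{\rho t}(x).
\]
By Proposition~\ref{prop:up}, $\log u^{(-1)}_{\rho t}(x)\le2\ka\rho\,tL(t)+Ct$ for $|x|\le t$. Since $L(t)\to\infty$, the lower limit in the statement is at least $(1-\rho)a-2\ka\rho$. It remains to let $\rho\downarrow0$ and $a\uparrow\ka$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Letting $a\downarrow\ka$ in Proposition~\ref{prop:up} gives
\[
\limsup_{t\to\infty}\ \sup_{|x|\le t}\frac{\log u_t(x)}{tL(t)}\le\ka\qquad\text{almost surely},
\]
and Proposition~\ref{prop:low} is the matching lower bound.
\end{proof}

\end{document}
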